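# Spacetime singularities under toroidal Kaluza-Klein lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A globally hyperbolic $D$-dimensional Einstein-scalar spacetime is compared with its lift to $D+d$ dimensions on a compact torus. No symmetry is assumed in $D$ dimensions. It is proved that, for $d\ge2$, the lift has a Hölder continuous extension through the end of a timelike curve if and only if the Einstein-frame metric has one. In this sense the lift neither removes nor creates singularities. When the scalar field is required to extend with the metric, the equivalence holds in each Hölder and differentiability class separately and needs no field equations. For arbitrary moduli and gauge fields, it is proved that at most one direction of the torus can collapse at a regular boundary point. That direction becomes null, and every Lipschitz extension then violates strong causality.

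## I. Introduction

String theory requires extra dimensions, and in the Kaluza-Klein picture their size becomes a scalar field of a low dimensional theory. A singularity of that theory may therefore be an artifact of the reduction. Gibbons, Horowitz and Townsend showed that certain singular dilaton black holes lift to regular $p$-branes [1]. They also noticed that their analytic extension is spoiled when the brane is wrapped on a torus (see also [2]).

Sharma, Tziolas, Wang and Wu [3] examined the question for Einstein-scalar gravity obtained from a $d$-torus. They computed curvatures and tidal forces for several plane symmetric solutions. They concluded that the fate of a singularity under the lift depends on the solution, and that the two spacetimes can be singular on different surfaces.

Curvature alone does not decide whether a spacetime can be continued, and the known general results do not compare the two spacetimes. Incompleteness theorems for warped products were given in [4]. Continuous extensions have been excluded for particular warped products [5–7]. Closest to our work, Dafermos and Rendall showed that Killing fields extend to the boundary of a $C^2$ extension [8], and studied the resulting null Killing fields in $T^2$-symmetric cosmologies [9]. Sbierski extended isometries to the boundary of Lipschitz extensions, and showed that his theorem fails for Hölder metrics [10]. Braun recently proved interior regularity of isometries of Hölder Lorentzian metrics [11].

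In this paper we solve the extension problem for all globally hyperbolic solutions of the model of [3] with $d\ge2$, which includes the string case $D=d=5$. The answer does not depend on the solution: the two spacetimes have Hölder extensions through exactly the same ends.

In Section II we describe the model and define regular ends. In Section III we work in the Einstein frame and show that a Hölder metric forces a Hölder scalar field (Theorem 1). In Section IV we determine how the torus can degenerate in $D+d$ dimensions (Theorem 2), deduce the main result (Theorem 3), and apply it to the solutions of [1,3]. Section V gives our conclusions.

## II. Toroidal Compactification and Regular Ends

We use the signature $(-,+,\dots,+)$. The spacetimes to be extended are smooth and time oriented.

Let a torus $T^d$ act freely and isometrically, with spacelike orbits, on a spacetime $(\hat M,\hat g)$ of dimension $D+d$, where $D\ge2$. Let $\pi:\hat M\to M=\hat M/T^d$ be the projection. Locally,

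$$
\hat g=\gamma_{\mu\nu}dx^\mu dx^\nu+G_{ab}\,(dz^a+A^a)(dz^b+A^b). \tag{2.1}
$$

We write $\psi_h$ for the action of $h\in T^d$, and identify small $h$ with vectors in $\mathbb R^d$. The Killing fields are $K_X=X^aK_a$ with $K_a=\partial/\partial z^a$, so that $G_{ab}=\hat g(K_a,K_b)$.

We call (2.1) *untwisted* if $\hat M=M\times T^d$ and $A^a=0$. In that case a Cauchy surface $\Sigma$ of $M$ gives a Cauchy surface $\Sigma\times T^d$ of $\hat M$.

The model of [3] is the untwisted case with $D\ge3$ and

$$
G_{ab}=\Phi^2\delta_{ab},\qquad g=\Phi^{\frac{2d}{D-2}}\gamma,\qquad \phi=\pm\left(\frac{(D+d-2)d}{\kappa^2(D-2)}\right)^{1/2}\ln\Phi. \tag{2.2}
$$

Here $g$ is the Einstein-frame metric, and we call $\hat g$ the *lift* of $(g,\phi)$. The vacuum equations for $\hat g$ become

$$
R_{\mu\nu}[g]=\kappa^2\phi_{,\mu}\phi_{,\nu},\qquad \Box_g\phi=0. \tag{2.3}
$$

*Definitions.* Let $\mathcal R$ be one of the classes $C^{k,\alpha}$ ($k\ge0$, $0<\alpha\le1$), $C^k$ ($k\ge1$), or $C^\infty$. An *$\mathcal R$-extension* of a spacetime is a smooth isometric embedding, with non-empty boundary, into a Hausdorff Lorentzian manifold of the same dimension whose metric is locally of class $\mathcal R$. The extension need not have any symmetry or satisfy any field equation.

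A timelike curve $c:[-1,0)\to M$ has an *$\mathcal R$-regular end* if, in some $\mathcal R$-extension, it continues as a smooth timelike curve to a boundary point $p=c(0)$. The end is regular *for $(g,\phi)$*, or *for $(\gamma,G)$*, if the second field also extends in the class $\mathcal R$, with $G$ positive definite. It is *Hölder-regular* if it is $C^{0,\alpha}$-regular for some $\alpha>0$.

An end that is not regular is a singularity or lies at infinity; we do not separate these two cases. A spacetime is $\mathcal R$-extendible if and only if some timelike curve has an $\mathcal R$-regular end ([5], Lemma 2.17). By time reversal it is enough to treat future ends.

We use the following result of Sbierski ([12], Proposition 2.2; see [10], Section 2). Suppose that the spacetime is globally hyperbolic, that $c$ has a regular future end at $p$, and that $\delta>0$. Then there is a coordinate box $U$ centered at $p=0$ with these properties:

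- The metric is within $\delta$ of the Minkowski metric $\eta$.
- After reparametrization, the final part of $c$ is the negative $x^0$-axis.
- For some Lipschitz function $f$ with $f(0)=0$, the set $U_-=\{x^0<f(\vec x)\}$ lies in the original spacetime. The graph of $f$ lies in its boundary and is achronal in $U$.

For small $\delta$, achronality makes the Lipschitz constant of $f$ at most $2$. For small $\rho$ we put

$$
\Omega=\{|\vec x|<\rho,\ -10\rho<x^0<f(\vec x)\},\qquad o=(-8\rho,\vec 0). \tag{2.4}
$$

Then $\operatorname{diam}\Omega\le13\rho$, and

$$
B\big((1-s)x+so,\ s\rho\big)\subset\Omega\qquad (x\in\bar\Omega,\ 0<s\le1). \tag{2.5}
$$

Indeed, a segment from $x$ to a point of $B(o,\rho)$ either stays below $x^0=-3\rho$ or descends with slope greater than $2$.

Balls and norms always refer to the coordinates, $e_0=\partial_0$, and $[\,\cdot\,]_\beta$ is the Hölder seminorm. We need two standard facts, the first of which is Campanato's criterion [13].

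**Lemma 1.** *Let $u$ be continuous on $\Omega$, and let $0<\theta,\beta\le1$. Suppose that, whenever $B(x,r)\subset\Omega$, the mean oscillation of $u$ on $B(x,\theta r)$ is at most $Nr^\beta$. Then $[u]_\beta\le CN$ on $\Omega$, where $C$ depends only on $\theta$, $\beta$ and the dimension.*

*Proof.* Let $u_s(x)$ be the mean of $u$ on $B((1-s)x+so,\theta s\rho)$. If two such balls overlap in a fixed fraction of each, their means differ by at most $CN(s\rho)^\beta$. Let $s$ decrease geometrically, with ratio close to one, and sum. This gives $|u_s(x)-u(x)|\le CN(s\rho)^\beta$. For two points $x,y$, compare $u_s(x)$ with $u_s(y)$ at $s=\min\{1,2|x-y|/(\theta\rho)\}$. ∎

**Lemma 2.** *Let $Q_-$ be the part of a coordinate box $Q$ below a Lipschitz graph through $0$, and let $j:Q_-\to M$ be a smooth open embedding. Assume that:*

- *$j(x_k)$ has no accumulation point in $M$ when $x_k$ tends to a point of the graph;*
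- *the pulled-back fields are of class $\mathcal R$ up to the graph and non-degenerate at $0$, where $e_0$ is timelike.*

*Then the image of the negative $x^0$-axis has an $\mathcal R$-regular end for these fields.*

*Proof.* Extend the fields across the graph by Whitney's theorem [14], and shrink $Q$ so that they stay non-degenerate. Glue $Q$ to $M$ along $j$. The result could fail to be Hausdorff only if a sequence in $Q_-$ converged both to a point of the graph and to a point of $M$. The first assumption excludes this. ∎

## III. D-dimensional Spacetimes in the Einstein Frame

We show that $\phi$ extends wherever $g$ does. The only consequence of (2.3) that we use is

$$
R_{\mu\nu}v^\mu v^\nu\ge\kappa^2(v^\mu\phi_{,\mu})^2\quad\text{for timelike }v. \tag{3.1}
$$

A Hölder bound on the metric gives no pointwise bound on the curvature. It does control lengths and volumes, and we use these instead. The idea of measuring singularities by volumes goes back to Tipler [15].

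We begin with a normalized situation. Let $g$ and $\phi$ be smooth on $B(0,10)\subset\mathbb R^D$ and satisfy (3.1). Let $g(0)=\eta$ and $[g]_\alpha\le\varepsilon$, with $\varepsilon$ small. Fix $|x|\le1$, and put

$$
B_0=B(e_0,1/4),\qquad \varepsilon_\lambda=\varepsilon\lambda^\alpha\quad(0<\lambda\le1).
$$

The constants $C$ depend only on $D$ and $\alpha$.

### A. Maximizing geodesics

Let $y\in x+\lambda B_0$. Causal curves have coordinate speed at most $2$, so those from $x$ to $y$ stay in $B(x,3\lambda)$. Hence there is a longest one. It is a timelike geodesic with no point conjugate to $x$ before $y$ [16]. We estimate its initial velocity by a midpoint argument of the kind used in [17,18].

Let $g^+=g(x)-C\varepsilon_\lambda(dx^0)^2$. For suitable $C$, this constant metric satisfies $-g(u,u)\le-g^+(u,u)$ for all causal vectors $u$ over $B(x,3\lambda)$. Put $\ell(u)=\sqrt{-g^+(u,u)}$ and $m=(y-x)/2$.

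The geodesic passes through a point $x+m+w$ with $w^0=0$. By the reverse triangle inequality, its length is at most

$$
\ell(m+w)+\ell(m-w)\le2\sqrt{\ell(m)^2-g^+(w,w)}\le2\ell(m)-\frac{|w|^2}{C\lambda}. \tag{3.2}
$$

The straight segment has $g$-length at least $2\ell(m)-C\lambda\varepsilon_\lambda$. Therefore $|w|\le C\lambda\varepsilon_\lambda^{1/2}$, and the geodesic has length $2\ell(m)+O(\lambda\varepsilon_\lambda)$.

This argument works for any chord of coordinate speed at most $1/2$. Apply it to the first half of the geodesic, then to the first quarter, and so on. The directions of the successive chords change in total by at most

$$
C\sum_{k\ge0}\varepsilon_{2^{-k}\lambda}^{1/2}\le C\varepsilon_\lambda^{1/2}.
$$

Their speeds start below $1/3$, so they remain below $1/2$. The chord directions converge to the initial direction of the geodesic, and the length fixes the norm of the initial velocity. Thus

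$$
y=\exp_xv,\qquad |v-(y-x)|\le C\lambda\varepsilon_\lambda^{1/2}. \tag{3.3}
$$

### B. Focusing

Let $\mathcal D$ be the set of future timelike $v$ for which $c_v(t)=\exp_x(tv)$ exists on $[0,1]$ and has no point conjugate to $x$ on $(0,1)$. For $v\in\mathcal D$ define

$$
E(v)=\kappa^2\int_0^1t(1-t)\Big(\frac{d}{dt}\phi(c_v(t))\Big)^2dt. \tag{3.4}
$$

Let $J(v)$ be the Jacobian of $\exp_x$ with respect to the metric volumes, and write $J(tv)=a(t)^{D-1}$, so that $a(0)=1$. Put $q=R_{\mu\nu}\dot c_v^\mu\dot c_v^\nu/(D-1)\ge0$. The Raychaudhuri equation gives $(ta)''\le-q\,ta$, that is, $(t^2a')'\le-qt^2a$. Hence $a$ is non-increasing, and

$$
-\frac{a'(t)}{a(t)}\ge\frac1{t^2}\int_0^tq(s)s^2\,ds .
$$

Integrating over $[0,1]$ and using (3.1), we find

$$
J(v)\le e^{-E(v)}\le1. \tag{3.5}
$$

Define $\mu(v)=1-e^{-E(v)}$ on $\mathcal D$, and $\mu(v)=1$ elsewhere. Let $B_0^+$ be the ball $B_0$ with its radius increased by $C\varepsilon_\lambda^{1/2}$. By (3.3), $\exp_x(\mathcal D\cap\lambda B_0^+)$ covers $x+\lambda B_0$. On the latter set $\sqrt{|\det g|}$ is constant up to a factor $1+O(\varepsilon_\lambda)$. So (3.5) gives

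$$
(1-C\varepsilon_\lambda)|B_0|\le\int_{B_0^+}\big(1-\mu(\lambda v)\big)\,dv .
$$

Since $\mu\ge0$, it follows that

$$
\int_{B_0}\mu(\lambda v)\,dv\le C\varepsilon_\lambda^{1/2}. \tag{3.6}
$$

### C. The scalar field

By (3.6) and the Cauchy-Schwarz inequality,

$$
\int_{B_0}\sum_{k\ge0}\mu(2^{-k}v)^{1/2}\,dv\le C\varepsilon^{1/4}.
$$

Hence the sum is at most $C\varepsilon^{1/4}\le1/2$ on a set $B'$ that fills at least $9/10$ of $B_0$.

For $v\in B'$ we have $v\in\mathcal D$ and $E(2^{-k}v)\le2\mu(2^{-k}v)$ for every $k$. Restricting the integral (3.4) to $[1/4,1/2]$ gives

$$
\kappa\,\big|\phi(c_v(2^{-k-1}))-\phi(c_v(2^{-k-2}))\big|\le C\,E(2^{-k}v)^{1/2}.
$$

Summing over $k$, we obtain

$$
\kappa\,|\phi(y)-\phi(x)|\le C\varepsilon^{1/4}\qquad\text{for }y\in\exp_x(B'/2). \tag{3.7}
$$

Take $\lambda=1/2$ in (3.3). Every point of $x+B_0/2$ not covered by (3.7) is then of the form $\exp_x(v/2)$, with $v/2\in\mathcal D$ and $v\in B_0^+\setminus B'$. Since $J\le1$, such points fill at most a fraction $1/10+C\varepsilon^{1/2}\le1/5$ of that ball.

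If $x$ and $x'$ lie in a small fixed ball $B(0,\theta_0)$, the balls $x+B_0/2$ and $x'+B_0/2$ share at least half of their volume. Some $y$ therefore satisfies the inequality in (3.7) for both points, and

$$
\kappa\,|\phi(x)-\phi(x')|\le C\varepsilon^{1/4}\qquad (x,x'\in B(0,\theta_0)). \tag{3.8}
$$

Now let $c$ have a $C^{0,\alpha}$-regular end, and take $\Omega$ as in (2.4). Consider a ball of radius $r$ in $\Omega$. An affine change of coordinates and a constant rescaling of $g$ produce the normalized situation inside it, with $\varepsilon=O(r^\alpha)$. They leave (3.1) unchanged. For small $\rho$, (3.8) is then the hypothesis of Lemma 1 with $\beta=\alpha/4$. Thus $\phi\in C^{0,\alpha/4}(\bar\Omega)$, and Lemma 2 gives the following result.

**Theorem 1.** *Let $(M,g)$ be globally hyperbolic, and let $\phi$ be a smooth function satisfying (3.1). If a timelike curve has a $C^{0,\alpha}$-regular end for $g$, then it has a $C^{0,\alpha/4}$-regular end for $(g,\phi)$. In particular, $\phi$ has a finite limit along it.*

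## IV. (D+d)-dimensional Spacetimes in the String Frame

We now consider the general metric (2.1), without field equations. Assume that $\hat M$ is globally hyperbolic and that $\hat c$ has an $\mathcal R$-regular end at $p$. We work in the chart of Section II, with $\delta$ small depending only on $D+d$. Near $p$ we have $[\hat g]_\alpha\le N$ for some $N$ and some $\alpha>0$.

The torus is not assumed to act on the extension, so we first extend its action to the boundary.

### A. The torus action near the boundary

Let $\psi$ be a smooth isometry from a ball $B(x_0,r)\subset\Omega$ into the region where $[\hat g]_\alpha\le N$, and suppose that $|D\psi-I|\le\delta$. Write $D\psi=\Lambda+Dw$, where $\Lambda$ is the mean of $D\psi$ on the ball. In the identity $D\psi^T(\hat g\circ\psi)D\psi=\hat g$, freeze the two metrics at $\psi(x_0)$ and $x_0$. This gives

$$
\eta Dw+(\eta Dw)^T=\text{const}+O\big(Nr^\alpha+\delta|Dw|\big). \tag{4.1}
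$$

The left side has mean zero, so its $L^2$ norm is bounded by that of the error term.

Korn's inequality [19] states that $\|Dv\|_{L^2}\le C\|Dv+Dv^T\|_{L^2}$ on a ball whenever $Dv$ has mean zero, with $C$ depending only on the dimension. Apply it to $v=\eta w$. For small $\delta$ the term $\delta|Dw|$ can be absorbed on the left. Hence $D\psi$ has mean oscillation at most $CNr^\alpha$ on the ball. For an isometry defined on all of $\Omega$, Lemma 1 then gives

$$
|D\psi-I|\le\delta\quad\Longrightarrow\quad[D\psi]_\alpha\le C_1N. \tag{4.2}
$$

The constant $C_1$ does not depend on $\rho$. The same estimate holds on each shrunken copy $\Omega_\sigma=(1-\sigma)\Omega+\sigma o$, whose closure is compact in $\hat M$.

Choose $\rho$ so that $C_1N(13\rho)^\alpha\le\delta/4$, and so that $B(0,30\rho)$ lies in the part of $U$ where the Hölder bound holds. Since $o\in\hat M$, there is an open ball $W\subset T^d$ about the identity such that

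$$
|\psi_h(o)-o|\le\rho,\qquad|D\psi_h(o)-I|\le\delta/4\qquad(h\in W). \tag{4.3}
$$

Fix $h\in W$ and $0<\sigma<1$. For $t\in[0,1]$ consider the conditions

$$
\psi_{th}(\bar\Omega_\sigma)\subset U_-\cap B(0,20\rho),\qquad|D\psi_{th}-I|<\delta\ \text{ on }\bar\Omega_\sigma. \tag{4.4}
$$

They hold at $t=0$ and are open in $t$. Whenever they hold, (4.2) and (4.3) give the stronger bounds

$$
|D\psi_{th}-I|\le\delta/2,\qquad|\psi_{th}(x)-x|\le2\rho .
$$

At a limit value of $t$, the image therefore lies in $B(0,15\rho)$, on or below the graph of $f$. It cannot meet the graph, because $\psi_{th}$ maps $\hat M$ to itself. So (4.4) is also closed in $t$, and holds at $t=1$.

Letting $\sigma\to0$, we conclude that

$$
\psi_h(\Omega)\subset U_-,\qquad|D\psi_h-I|\le\delta,\qquad[D\psi_h]_\alpha\le C_1N\qquad(h\in W). \tag{4.5}
$$

Each $\psi_h$ thus extends to $\bar\Omega$. By smoothness in the interior and the Arzelà-Ascoli theorem, $h\mapsto\psi_h$ is continuous from $W$ to $C^1(\bar\Omega)$.

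If $\hat g$ is at least $C^1$, we also differentiate the transformation law

$$
\partial_A\partial_B\psi^C=\Gamma^E_{AB}\,\partial_E\psi^C-(\Gamma^C_{EF}\circ\psi)\,\partial_A\psi^E\,\partial_B\psi^F
$$

repeatedly. In every case, $D\psi_h$ is of class $\mathcal R$ on $\bar\Omega$, uniformly in $h\in W$.

### B. The Killing fields

#### 1. Extension to the boundary

We smooth the coordinates along the orbits by the usual group averaging. Take $\chi\in C_c^\infty(W)$ with $\chi\ge0$ and $\int\chi=1$, and put

$$
y(x)=\int\chi(h)\,\psi_h(x)\,dh .
$$

By (4.5), $|Dy-I|\le\delta$. For $x\in\Omega$ and small $t$, we have $y(\psi_{tX}x)=\int\chi(h-tX)\psi_h(x)\,dh$. Differentiation at $t=0$ yields

$$
K_X=-(Dy)^{-1}\int(\partial_X\chi)(h)\,\psi_h\,dh. \tag{4.6}
$$

Hence $K_X$ and $G_{ab}$ are of class $\mathcal R$ on $\bar\Omega$.

#### 2. Absence of zeros

Suppose that $K_X(p)=0$ for some $X\ne0$. We shall produce a fixed point inside $\hat M$, contradicting the freeness of the action.

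In $\Omega$ we have $\partial_t\psi_{tX}=D\psi_{tX}K_X$. Integrating in $t$ and letting $x\to p$ shows that $\psi_{tX}(p)=p$ for small $t$.

Let $P$ be the set of $h\in T^d$ such that, as $x\to p=0$ in $U_-$,

$$
\psi_h(x)\in U_-,\qquad\psi_h(x)=L_hx+o(|x|),\qquad D\psi_h(x)=L_h+o(1), \tag{4.7}
$$

where $L_h$ is an orthochronous Lorentz transformation of $\hat g(p)$. The set $P$ is closed under composition. By (4.5), an element $h\in W$ belongs to $P$ exactly when $\psi_h(p)=p$. It follows that $P$ contains $tX$ for every real $t$.

Let $H$ be the closure of this one-parameter subgroup. By continuity in $h$, every element of $H\cap W$ fixes $p$. These elements generate the connected group $H$, so $H\subset P$.

Compactness of the torus enters here. The group $H$ is a torus of positive dimension, so it contains an element $h$ of order two. Write $\psi=\psi_h$ and $L=L_h$. Then $L^2=I$, and $v=-(e_0+Le_0)$ is a past timelike vector fixed by $L$.

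For some $b>0$ and all small $s>0$, the ball $B(sv,bs)$ lies in $U_-$. To see this, take a compact convex set of past timelike vectors containing $-e_0$ and $B(v,b)$. A short cone over this set, with its vertex removed, is connected. It misses the graph by achronality, and it contains part of the negative $x^0$-axis.

Following Bochner's linearization [20], define

$$
F(x)=\tfrac12\big(x+L\psi(x)\big).
$$

Then

$$
F\circ\psi=L\circ F,\qquad F(x)=x+o(|x|),\qquad DF=I+o(1). \tag{4.8}
$$

For small $s$, the map $F$ is injective on $B(sv,bs)$. The contraction principle gives a point $x_s=sv+o(s)$ with $F(x_s)=sv$. By (4.7), $\psi(x_s)=sv+o(s)$ lies in the same ball. By (4.8), $F(\psi(x_s))=sLv=sv$. Hence $\psi(x_s)=x_s$, with $x_s\in\hat M$, which is the desired contradiction.

Therefore $K_1(p),\dots,K_d(p)$ span a $d$-dimensional subspace $V$. Its Gram matrix $G(p)$ is a limit of positive definite matrices, so it is positive semidefinite. The kernel of $G(p)$ corresponds to a totally null subspace of $V$. In Lorentzian signature such a subspace has dimension at most one. Thus

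$$
\operatorname{rank}G(p)\ge d-1. \tag{4.9}
$$

We consider the two possible ranks separately.

### C. $\operatorname{rank}G(p)=d$

In this case $V$ is spacelike. Choose a $D$-dimensional linear subspace $S$ of the coordinate space that contains $e_0$ and is complementary to $V$. Let $S_-$ be the part of $S\cap U_-$ in a small box about $p$. It is a Lipschitz subgraph transverse to the orbits, so $\pi|_{S_-}$ is a local diffeomorphism.

In the gauge defined by $S$, the reduced fields are the restrictions to $S_-$ of

$$
G_{ab},\qquad A^a=G^{ab}\hat g(K_b,\cdot),\qquad\gamma=\hat g-G_{ab}A^aA^b. \tag{4.10}
$$

By (4.6), they are of class $\mathcal R$ up to the boundary. At $p$, the form $\gamma$ is isometric to $\hat g|_{V^\perp}$. It is therefore Lorentzian, and $\gamma(e_0,e_0)\le\hat g(e_0,e_0)<0$.

Suppose in addition that the compactification is untwisted. We claim that $\pi$ is injective on $S_-$ if the box is small. The forms $dz^a=G^{ab}\hat g(K_b,\cdot)$ are bounded in $U_-$ near $p$, so $z$ has a limit at $p$. If $x,x'\in S_-$ have the same projection, then $x'=\psi_Y(x)$, where $Y=z(x')-z(x)$ is small.

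Let $\xi$ be the linear map with kernel $S$ and $\xi(K_X(p))=X$ for all $X$. Then

$$
0=\xi(x')-\xi(x)=\int_0^1\xi\big(K_Y(\psi_{tY}x)\big)\,dt=Y+o(|Y|)
$$

as the box shrinks. Hence $Y=0$, which proves the claim.

Finally, let $x_k\in S_-$ tend to a point of the graph. If $\pi(x_k)$ accumulated in $M$, compactness of the fibers would make $x_k$ accumulate in $\hat M$. This is impossible in a Hausdorff extension. Lemma 2 therefore applies to $\pi|_{S_-}$.

### D. $\operatorname{rank}G(p)=d-1$

Let $X$ span the kernel of $G(p)$. Then $K_X(p)$ is null and non-zero, and we choose the sign of $X$ so that it is future directed.

Suppose that the extension is locally Lipschitz. By (4.6), $\hat g(K_X,K_X)\le C|x|$ near $p$. Put $r(t)=r_0e^{-\lambda t}$, and consider the curve

$$
\zeta(t)=\psi_{tX}\big(-r(t)e_0\big),\qquad t\ge0 .
$$

Its velocity is $D\psi_{tX}(K_X+\lambda re_0)$. Near $p$ we have $\hat g(K_X,e_0)\le-c_0<0$ and $\hat g(e_0,e_0)<0$. Therefore

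$$
\hat g(\dot\zeta,\dot\zeta)\le(C-2c_0\lambda)\,r<0 \tag{4.11}
$$

for a large fixed $\lambda$, so $\zeta$ is future-directed and timelike.

As $r_0\to0$, the point $\zeta(0)$ tends to $p$. For a small fixed $t_1>0$, the point $\zeta(t_1)$ tends to $\psi_{t_1X}(p)\ne p$. On the other hand, there are times $t_k\to\infty$ with $t_kX\to0$ in $T^d$, and then $\zeta(t_k)\to p$. So timelike curves start arbitrarily near $p$, leave a fixed neighborhood, and return arbitrarily near $p$. Strong causality fails at $p$.

Collecting these results, we have the following.

**Theorem 2.** *Let $T^d$ act freely and isometrically, with spacelike orbits, on a globally hyperbolic spacetime $\hat M$. Let $\hat c$ have an $\mathcal R$-regular end at $p$. Then $G_{ab}$ has a finite limit along $\hat c$, of rank $d$ or $d-1$.*

*(a) If the rank is $d$, the fields $(\gamma,A,G)$ on a local slice extend through $p$ in the class $\mathcal R$. In the untwisted case, $\pi\circ\hat c$ has an $\mathcal R$-regular end for $(\gamma,G)$.*

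*(b) If the rank is $d-1$, the collapsing Killing field is null and non-zero at $p$. If the extension is locally Lipschitz, it violates strong causality at $p$.*

### E. The Einstein-scalar model

For the model (2.2), the limit of $G=\Phi^2\delta$ has rank $0$ or $d$. When $d\ge2$, rank $0$ is excluded by (4.9). So $\Phi$ has a finite positive limit, and Theorem 2(a) gives a regular end for $(g,\phi)$.

Conversely, take an $\mathcal R$-extension of $(M,g,\phi)$. Its product with $T^d$, with the metric defined by (2.1) and (2.2), is an $\mathcal R$-extension of the lift. A curve with a regular end lifts to it at constant $z$. Together with Theorem 1, this proves our main result.

**Theorem 3.** *Let $D\ge3$ and $d\ge2$. Let $(M,g,\phi)$ be any smooth globally hyperbolic solution of (2.3), and let $\hat M=M\times T^d$ be its lift. For a timelike curve $c$ in $M$, the following are equivalent:*

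1. *$c$ has a Hölder-regular end for the Einstein-frame metric $g$;*
2. *$c$ has a Hölder-regular end for $(g,\phi)$;*
3. *$c$ is the projection of a timelike curve with a Hölder-regular end in $\hat M$.*

*In particular, $(M,g)$ has a Hölder extension if and only if its lift has one. Statements 2 and 3 are equivalent in each class $\mathcal R$ separately, and this equivalence does not require (2.3).*

#### 1. The solutions of Ref. [3]

These have the form

$$
g=-2e^{2\sigma(u,v)}du\,dv+e^{2h(u,v)}d\vec x^{\,2}.
$$

Take $\vec x\in T^{D-2}$ with $D\ge4$, and restrict to a globally hyperbolic region invariant under this torus. Apply Theorem 2 to $(M,g)$ itself, with the transverse torus as the group. No curve along which $e^h\to0$ has a Hölder-regular end. By Theorem 3, the same holds in the lift for every $d\ge2$.

This settles the focusing surface $e^h=0$ for every solution of this form. It includes the focal surfaces of the plane waves, where the tidal forces can stay finite and where [3] regarded the metric as extendible.

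Next consider the plane wave with $\sigma=0$, $e^h=a(u)$ and $a''=-\omega^2ua$, where $u>0$ and $a(0)>0$. Its metric is smooth at $u=0$, while $\phi-\phi_0\propto u^{3/2}$. The tidal forces of the lift diverge there, as found in [3], but the lift still has a $C^{1,1/2}$ extension. Theorem 3 shows that any such mismatch is a difference in the degree of regularity, with both spacetimes remaining Hölder extendible.

#### 2. Wrapped branes

The extreme non-dilatonic $d$-branes of [1], with any finite number of centers, have the metric

$$
\hat g=\mathcal H^{-\frac2{d+1}}(-dt^2+dz^2)+\mathcal H^{\frac2{D-3}}d\vec x^{\,2},\qquad\mathcal H=1+\sum_i\frac{\mu_i}{|\vec x-\vec x_i|^{D-3}}, \tag{4.12}
$$

with $D\ge4$ and $\mu_i>0$. The exterior is globally hyperbolic, because its optical metric is complete. At each horizon $G\to0$. For $z\in T^d$ with $d\ge2$, Theorem 2 therefore excludes every Hölder extension through a horizon. The observation in [1,2] concerned the quotient of the known analytic extension.

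#### 3. Necessity of the hypotheses

Consider first the flat metric

$$
\hat g=-2\,d\hat u\,dv+d\vec x^{\,2}+\hat u^2dz^2,\qquad\hat u>0. \tag{4.13}
$$

In the Einstein frame it is the plane wave with $a\propto u^{d/(D-2+2d)}$, whose tidal forces diverge like $u^{-2}$. If $z\in\mathbb R^d$, the coordinates $Z=\hat uz$ and $V=v+\hat u|z|^2/2$ extend (4.13) to Minkowski spacetime. If $z\in T^d$ with $d\ge2$, there is no Hölder extension through $\hat u=0$. So compactness is necessary. The example also shows that a lift can remove all the curvature without making the singularity traversable.

For $d=1$, consider

$$
\hat g=-dt^2+t^2dz^2+d\vec x^{\,2},\qquad t<0 .
$$

Its Einstein frame is a Robertson-Walker universe with a curvature singularity at $t=0$ [1]. In the coordinates $T=t^2$ and $w=z+\ln|t|$, the lift becomes $T\,dw^2-dT\,dw+d\vec x^{\,2}$. This is Misner's analytic extension [16]. So $d\ge2$ is necessary in Theorem 3, and case (b) of Theorem 2 does occur.

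## V. Conclusions and Remarks

We have compared the extendibility of a globally hyperbolic Einstein-scalar spacetime with that of its toroidal lift. For $d\ge2$ the two have the same Hölder-regular ends, whatever the solution. The differences between the frames seen in curvature calculations do not change where the metric can be continued in this sense.

For a general torus reduction, the moduli can degenerate at a regular end in only one way: a single Killing direction becomes null. In a Lipschitz extension this forces a failure of strong causality. Theorem 2 uses no field equations, so it also holds with the dilaton, form fields or higher-curvature terms present.

Several cases are not covered. Global hyperbolicity excludes timelike singularities, such as that of the Kaluza-Klein monopole, which a lift can remove. Our proofs do not reach merely continuous extensions, or internal spaces without isometries such as Calabi-Yau manifolds. With gauge fields, the extension of the reduced theory in Theorem 2(a) is only local. Finally, we do not claim that the exponent $\alpha/4$ in Theorem 1 is optimal.
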